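\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Scattered subspaces beyond the Gilbert--Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\F_q$-subspace of $\F_{q^n}^r$ is scattered if it meets every one-dimensional $\F_{q^n}$-subspace in dimension at most one. Blokhuis and Lavrauw showed in 2000 that the largest dimension of such a subspace lies between $(r-1)n/2$ and $rn/2$. The upper bound is attained when $rn$ is even. For fixed odd $r$ and large odd $n$, the known constructions exceed the lower bound only by an additive constant.

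We improve the lower bound by a term linear in $n$. For every $q$, every odd $r\geq 3$ and every $n\geq 2$ there is a scattered subspace of dimension greater than $(r-1)n/2+n/(84q^2)$. We prove a similar bound for $h$-scattered subspaces. It follows that, for fixed $q$, redundancy and minimum distance, $\F_{q^n}$-linear rank metric codes can be longer than the Gilbert--Varshamov bound guarantees by a positive multiple of $n$.
\end{abstract}

\section{Introduction}

Let $V=V(r,q^n)$ be a vector space of dimension $r$ over $\F_{q^n}$. Following the evasive sets of Pudl\'ak and R\"odl \cite{PR}, Bartoli, Csajb\'ok, Marino and Trombetti \cite{BCMT} studied the $\F_q$-subspaces of $V$ having small intersection with all $\F_{q^n}$-subspaces of a given dimension.

\begin{definition}
An $\F_q$-subspace $U$ of $V$ is \emph{$(h,k)_q$-evasive} if $\dim_{q^n}\la U\ra_{\F_{q^n}}\geq h$ and $\dim_q(U\cap H)\leq k$ for every $h$-dimensional $\F_{q^n}$-subspace $H$ of $V$. It is \emph{scattered} if it is $(1,1)_q$-evasive. For $0<h<r$, it is \emph{$h$-scattered} if it is $(h,h)_q$-evasive and spans $V$ over $\F_{q^n}$.
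\end{definition}

The basic problem is to find the largest possible dimension of $U$. Evasive subspaces of that dimension are called \emph{maximum}.

\medskip

Blokhuis and Lavrauw \cite{BL} proved that the dimension of a maximum scattered subspace lies between $(r-1)n/2$ and $rn/2$. For $rn$ even the answer is $rn/2$, by \cite{BBL,BGMP,BL,CsMPZ17}. Much less is known for $rn$ odd. The value $\lfloor rn/2\rfloor$ is reached in $V(3,q^5)$ for infinitely many $q$ by \cite[Theorem 5.1]{BCMT}. Lia, Longobardi, Marino and Trombetti \cite{LLMT} added two vectors to the subspace $\{(x,x^q,x^{q^2}):x\in\F_{q^n}\}$ and obtained scattered subspaces of dimension $n+2$ in $V(3,q^n)$, under arithmetic conditions on $q$ and $n$. Counting arguments are given in \cite{BL,GRSZ}. To our knowledge, for fixed odd $r$ and large odd $n$ all the available lower bounds have the form
\[
\frac{(r-1)n}{2}+O(1).
\]
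Thus the coefficient of $n$ has not changed since \cite{BL}.

\medskip

For $n\geq h+1$, an $h$-scattered subspace has dimension at most $rn/(h+1)$, and this is sharp when $h+1$ divides $r$; see Csajb\'ok, Marino, Polverino and Zullo \cite{CsMPZ21}. Recently Giannoni and Neri \cite{GN} reached this bound whenever it is an integer and $r$ is large in terms of $n$ and $h$, and Giannoni \cite{G} extended their method to other evasive subspaces. Their thresholds for $r$ grow with $n$. Here we are concerned with the opposite range, in which $r$ is fixed and $n$ is large.

In this range there is a natural barrier. A $t$-dimensional $\F_q$-subspace has about $q^{(h+1)(t-h-1)}$ subspaces of dimension $h+1$, and $h+1$ random vectors of $V$ are $\F_{q^n}$-dependent with probability about $q^{-(r-h)n}$. Hence a random choice works up to
\begin{equation}\label{GV}
t=\frac{(r-h)n}{h+1}+O(1).
\end{equation}
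This is the Gilbert--Varshamov bound for the length $t$ of an $\F_{q^n}$-linear rank metric code with redundancy $r$ and minimum distance $h+2$. Direct sums of the standard examples in $V(h+1,q^n)$ give dimension $\lfloor r/(h+1)\rfloor n$. They beat \eqref{GV} by a multiple of $n$, except when $r\equiv h \pmod{h+1}$, where the two leading terms agree. For $h=1$ this exception is exactly the case of odd $r$.

\medskip

In this paper we pass the barrier in the exceptional case too. For every $q$, every $n\geq h+1$ and every $r\geq 2h+1$ with $r\equiv h\pmod{h+1}$, we obtain $h$-scattered subspaces of $V(r,q^n)$ of dimension at least
\[
\frac{(r-h)n}{h+1}+h+\left\lfloor\frac{n}{84\,h^2q^{h+1}}\right\rfloor,
\]
see Theorem \ref{main}. No arithmetic condition is imposed on $n$, which may be a prime. In particular, $V(3,q^n)$ always contains a scattered subspace of dimension greater than $\left(1+\frac{1}{84q^2}\right)n$. We do not determine the maximum dimension, and the sharpness of $\lfloor rn/2\rfloor$ in this range remains open.

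As in the theorem of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} for the Hamming metric, the improvement on the random construction comes from curves with many points. Two of our tools are taken from other areas. One is the notion of a reverse multiplication-friendly embedding, introduced for secure computation in \cite{BMN,CCXY} and extended to higher degree in \cite{EHLXY}; it is built by the interpolation method of \cite{CC}. The other is the probabilistic construction of families of rank-preserving maps, cf.\ \cite{FG}.

\medskip

In Section \ref{Sec:2} we exhibit a $2n$-dimensional subspace of $V(2h+1,q^n)$ in which every failure of the $h$-scattered property is described by one polynomial. This leads to an extremal problem which makes sense over any finite commutative $\F_q$-algebra. In Section \ref{Sec:3} we give a good solution of this problem over products of many copies of a small field. In Section \ref{Sec:4} we move the solution to $\F_{q^n}$ with the help of a Garcia--Stichtenoth tower. Section \ref{Sec:5} contains the main theorem and its consequences for rank metric codes and for maximum evasive subspaces.

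\section{General properties and a reduction}
\label{Sec:2}

Throughout the paper $h\geq 1$ is an integer and $d:=h+1$. Negative powers of the Frobenius map of $\F_{q^n}$ are written $x^{1/q}$, $x^{q^{-i}}$. We will use two classical facts, see \cite[Lemma 3.51 and Theorem 3.52]{LN}.

\begin{result}\label{Moore}
Let $a_1,\ldots,a_m\in\F_{q^n}$ be $\F_q$-linearly independent, and let $A$ be their $\F_q$-span.
\begin{enumerate}[\rm(1)]
\item For every integer $k$, the $m\times m$ matrix $(a_j^{q^{k+i}})$, where $0\leq i<m$ and $1\leq j\leq m$, is non-singular.
\item The polynomial $\prod_{a\in A}(X-a)$ is an $\F_{q^n}$-linear combination of $X,X^q,\ldots,X^{q^m}$.
\end{enumerate}
\end{result}

It is convenient to separate the $h$-scattered property from the spanning condition. We say that an $\F_q$-subspace $U$ of $V$ has \emph{property $(I_h)$} if the following holds: whenever $m\leq d$, the scalars $\lambda_1,\ldots,\lambda_m\in\F_{q^n}$ are $\F_q$-linearly independent, and ${\bf u}_1,\ldots,{\bf u}_m\in U$ satisfy
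\begin{equation}\label{relation}
\lambda_1{\bf u}_1+\cdots+\lambda_m{\bf u}_m={\bf 0},
\end{equation}
then ${\bf u}_1=\cdots={\bf u}_m={\bf 0}$. This property clearly passes to subspaces of $U$. The next statements are standard, cf.\ \cite{CsMPZ21} and \cite[Section 2]{GN}.

\begin{proposition}\label{basic}
\begin{enumerate}[\rm(1)]
\item If $U$ has property $(I_h)$, then it meets each $h$-dimensional $\F_{q^n}$-subspace in dimension at most $h$.
\item If $U_1\leq V_1$ and $U_2\leq V_2$ have property $(I_h)$, then so does $U_1\oplus U_2\leq V_1\oplus V_2$.
\item If $r>h$ and $U$ has property $(I_h)$, then $U$ is contained in an $h$-scattered subspace of $V$ with property $(I_h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), suppose that ${\bf v}_1,\ldots,{\bf v}_d\in U$ are $\F_q$-independent and that $\sum_j\mu_j{\bf v}_j={\bf 0}$, where the $\mu_j\in\F_{q^n}$ are not all zero. Write $\mu_j=\sum_i c_{ij}\lambda_i$, with $c_{ij}\in\F_q$ and with $\lambda_1,\ldots,\lambda_m$ a basis of $\la\mu_1,\ldots,\mu_d\ra_{\F_q}$. Then \eqref{relation} holds for ${\bf u}_i=\sum_j c_{ij}{\bf v}_j$. So all the ${\bf u}_i$ vanish, and hence so do all the $c_{ij}$, a contradiction.

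For (2), project \eqref{relation} onto $V_1$ and onto $V_2$. For (3), choose a complement of $\la U\ra_{\F_{q^n}}$ in $V$. The $\F_q$-span of a basis of this complement has property $(I_h)$. Add it to $U$ and apply (2) and (1).
\end{proof}

\begin{example}\label{Gabidulin}
The $n$-dimensional subspace $\{(x,x^q,\ldots,x^{q^h}):x\in\F_{q^n}\}$ of $\F_{q^n}^{d}$ has property $(I_h)$. Indeed, \eqref{relation} gives $\sum_j\lambda_j^{q^{-i}}x_j=0$ for $0\leq i\leq h$, and Result \ref{Moore} applies.
\end{example}

Let $R$ be a finite commutative $\F_q$-algebra with identity. For ${\bf y}=(y_1,\ldots,y_d)\in R^d$ put
\[
\theta({\bf y}):=\prod_{(c_1,\ldots,c_d)\in\F_q^d\setminus\{{\bf 0}\}}(c_1y_1+\cdots+c_dy_d).
\]
If the $y_j$ are $\F_q$-dependent, then $\theta({\bf y})=0$. Otherwise $\theta({\bf y})$ is the product of the non-zero elements of $\la y_1,\ldots,y_d\ra_{\F_q}$, so it depends only on this subspace, and it is non-zero when $R$ is a field. In a direct product of algebras, $\theta$ is computed componentwise.

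\begin{definition}\label{free}
An $\F_q$-subspace $B$ of $R\times R$ is \emph{$\theta$-free} if there are no $\F_q$-linearly independent $y_1,\ldots,y_d\in R$ such that
\[
\big(y_j,\,\theta({\bf y})\,y_j\big)\in B\qquad\mbox{for } j=1,\ldots,d.
\]
The \emph{excess} of $B$ is $\dim_q B-\dim_q R$.
\end{definition}

\begin{example}\label{trivial}
If $Y$ is an $h$-dimensional subspace of $R$, then $Y\times R$ is $\theta$-free with excess $h$.
\end{example}

The next result explains the definition.

\begin{theorem}\label{reduction}
Let $B$ be a $\theta$-free subspace of $\F_{q^n}\times\F_{q^n}$. Then
\[
U_B:=\left\{\left(y,y^q,\ldots,y^{q^{h-1}},\;z,z^q,\ldots,z^{q^{h-1}},\;z^{1/q}+y^{q^h}\right):(y,z)\in B\right\}
\]
is an $\F_q$-subspace of $\F_{q^n}^{2h+1}$ of dimension $\dim_q B$, and it has property $(I_h)$.
\end{theorem}
\begin{proof}
The map from $B$ to $U_B$ is $\F_q$-linear and injective, which gives the dimension.

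Assume that $(I_h)$ fails, and take a relation \eqref{relation} violating it with $m$ as small as possible. Then ${\bf u}_1,\ldots,{\bf u}_m$ are $\F_q$-independent. Indeed, if for instance ${\bf u}_m=\sum_{j<m}c_j{\bf u}_j$ with $c_j\in\F_q$, then the scalars $\lambda_j+c_j\lambda_m$ give a shorter violation.

Let ${\bf u}_j$ correspond to $(y_j,z_j)\in B$, and put ${\bf y}=(y_1,\ldots,y_m)$ and ${\bf z}=(z_1,\ldots,z_m)$. The relation reads
\begin{equation}\label{first}
\sum_{j}\lambda_jy_j^{q^i}=\sum_{j}\lambda_jz_j^{q^i}=0\qquad(0\leq i<h),
\end{equation}
\begin{equation}\label{last}
\sum_{j}\lambda_jz_j^{1/q}+\sum_{j}\lambda_jy_j^{q^h}=0.
\end{equation}
By \eqref{first}, both ${\bf y}$ and ${\bf z}$ are in the kernel of the $h\times m$ matrix $(\lambda_j^{q^{-i}})$, $0\leq i<h$. This matrix has rank $\min\{h,m\}$ by Result \ref{Moore}. Since ${\bf y}$ and ${\bf z}$ are not both zero, $m=d$ and the kernel is one-dimensional over $\F_{q^n}$.

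If ${\bf y}={\bf 0}$, then \eqref{last} gives $\sum_j\lambda_j^qz_j=0$. Together with \eqref{first} and Result \ref{Moore} this forces ${\bf z}={\bf 0}$, which is impossible. Hence ${\bf z}=\tau{\bf y}$ for some $\tau\in\F_{q^n}$. Any $\F_q$-relation among the $y_j$ now holds among the $z_j$, and so among the ${\bf u}_j$. Therefore $y_1,\ldots,y_d$ are $\F_q$-independent.

Let $Y$ be their span. By Result \ref{Moore},
\[
\prod_{y\in Y}(X-y)=X^{q^{h+1}}+a_hX^{q^h}+\cdots+a_1X^q+a_0X,
\]
and $a_0=\theta({\bf y})$ because $Y=-Y$. Substituting $y_j$ and taking $q$-th roots, we get
\[
y_j^{q^h}+\sum_{i=1}^{h}a_i^{1/q}y_j^{q^{i-1}}+a_0^{1/q}y_j^{1/q}=0.
\]
Multiply by $\lambda_j$ and sum over $j$. In view of \eqref{first}, this yields
\[
\sum_j\lambda_jy_j^{q^h}=-a_0^{1/q}S,\qquad\mbox{where } S:=\sum_j\lambda_jy_j^{1/q}.
\]
Here $S\neq 0$. Otherwise $\sum_j\lambda_jy_j^{q^i}=0$ would hold for the $d$ consecutive values $i=-1,\ldots,h-1$, against Result \ref{Moore}. Now \eqref{last} becomes $(\tau^{1/q}-a_0^{1/q})S=0$, so $\tau=\theta({\bf y})$. Thus $(y_j,\theta({\bf y})y_j)\in B$ for all $j$, which contradicts the fact that $B$ is $\theta$-free.
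\end{proof}

It remains to find $\theta$-free subspaces of $\F_{q^n}\times\F_{q^n}$ whose excess is proportional to $n$.

\section{Constructions over products of small fields}
\label{Sec:3}

In this section $F=\F_{q^e}$, where $e\geq d$. If $y_1,\ldots,y_d$ lie in a fixed $d$-dimensional subspace of $F$, then $\theta({\bf y})$ takes only two values, and so it records whether or not the $y_j$ are independent. With two copies of $F$ we have two such records. The idea of the next proposition is to impose one linear equation which forces them to be both equal and different.

\begin{proposition}\label{block}
Put $R_0=F\times F$. There are a $d$-dimensional subspace $K$ of $R_0$ and subspaces $B_0$, $B_1$ of $R_0\times R_0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $B_0=(K\times\{0\})\oplus B_1$, and the projection $(y,z)\mapsto z$ maps $B_1$ bijectively onto $R_0$.
\item $B_0$ is $\theta$-free.
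\end{enumerate}
\end{proposition}
\begin{proof}
Take $\F_q$-independent elements $w_0,\ldots,w_h$ of $F$. Let $W$ be their span, and put $\omega=\theta(w_0,\ldots,w_h)\neq 0$. Choose an $\F_q$-linear map $\ell\colon F\to\F_q$ with $\ell(\omega w_0)=1$ and $\ell(\omega w_i)=0$ for $1\leq i\leq h$. For ${\bf a}=(a,b,c_1,\ldots,c_h)\in\F_q^{d+1}$ put
\[
y({\bf a}):=\Big(aw_0+\sum_{i=1}^h c_iw_i,\;\; bw_0+\sum_{i=1}^h c_iw_i\Big)\in R_0.
\]
The map ${\bf a}\mapsto y({\bf a})$ is linear and injective. Define
\begin{align*}
B_0&:=\{\,(y({\bf a}),(z',z'')):\ \ell(z')-\ell(z'')+b+c_1=0\,\},\\
K&:=\{\,y({\bf a}):\ b+c_1=0\,\},
\end{align*}
and let $B_1$ be the subspace of $B_0$ on which $a=c_1=\cdots=c_h=0$. Then (1) is immediate.

Assume that (2) fails. Then there are independent vectors $y_j=y({\bf a}_j)$, $1\leq j\leq d$, with $(y_j,\theta({\bf y})y_j)\in B_0$. The vectors ${\bf a}_j$ span a hyperplane $H$ of $\F_q^{d+1}$. Put $\varepsilon'=1$ if the first components of $y_1,\ldots,y_d$ are $\F_q$-independent, and $\varepsilon'=0$ otherwise. Define $\varepsilon''$ in the same way from the second components. All these components lie in $W$, so
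\[
\theta({\bf y})=(\varepsilon'\omega,\varepsilon''\omega).
\]
The first component of $y({\bf a})$ vanishes exactly on the multiples of $(0,1,0,\ldots,0)$, and the second exactly on the multiples of $(1,0,0,\ldots,0)$. Hence
\begin{equation}\label{eps}
\varepsilon'=1\iff(0,1,0,\ldots,0)\notin H,\qquad
\varepsilon''=1\iff(1,0,0,\ldots,0)\notin H.
\end{equation}

On the other hand, if $(z',z'')=\theta({\bf y})\,y({\bf a})$, then $\ell(z')=\varepsilon'a$ and $\ell(z'')=\varepsilon''b$. So every ${\bf a}_j$ satisfies
\[
\varepsilon'a+(1-\varepsilon'')b+c_1=0.
\]
This equation is non-trivial, hence it is an equation of $H$. The first equivalence in \eqref{eps} now says that $\varepsilon'=1$ if and only if $\varepsilon''=0$. The second says that $\varepsilon''=1$ if and only if $\varepsilon'=1$. This is a contradiction.
\end{proof}

A direct sum of copies of $B_0$ is not $\theta$-free, because $d$ independent vectors can be dependent in each summand. To remove such vectors we use a family of rank-preserving maps, known as a lossless rank disperser; see \cite{FG,GuoRSZ}. We include the usual probabilistic argument in order to have explicit constants.

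\begin{proposition}\label{disperser}
For every $N\geq 1$ there is a subspace $C$ of $(\F_q^d)^N$ of dimension $h+\lfloor N/(3h)\rfloor$ such that every $d$-dimensional subspace of $C$ projects bijectively onto at least one of the $N$ factors.
\end{proposition}
\begin{proof}
Put $\gamma=h+\lfloor N/(3h)\rfloor$. If $\gamma=h$, then any $h$-dimensional subspace will do. So let $\gamma\geq d$.

A uniformly random $d\times d$ matrix over $\F_q$ is singular with probability $\rho=1-\prod_{i=1}^d(1-q^{-i})$. We claim that
\begin{equation}\label{rho}
\rho^{3h}\leq q^{-d}.
\end{equation}
We have $1-\rho\geq(1-q^{-1})(1-\sum_{i\geq 2}q^{-i})=1-q^{-1}-q^{-2}$. For $q\geq 3$ this gives $\rho\leq(q+1)/q^2\leq q^{-2/3}$, and \eqref{rho} follows from $2h\geq d$. Let $q=2$. If $h=1$, then $\rho^3=(5/8)^3<1/4$. If $h=2$, then $\rho^2=(43/64)^2<1/2$. If $h\geq 3$, then $1-\rho\geq\frac12\cdot\frac34\cdot(1-\frac14)$, so $\rho^9\leq(23/32)^9<2^{-4}$, while $d/(3h)\leq 4/9$. This proves the claim.

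Choose linear maps $E_1,\ldots,E_N\colon\F_q^\gamma\to\F_q^d$ uniformly and independently. The probability that none of them is injective on a given $d$-dimensional subspace is $\rho^N$. The number of such subspaces is
\[
\prod_{i=0}^{d-1}\frac{q^{\gamma-i}-1}{q^{d-i}-1}<q^{d(\gamma-h)},
\]
and $q^{d(\gamma-h)}\rho^N\leq 1$ by \eqref{rho}. So we can choose the maps in such a way that on each $d$-dimensional subspace some $E_i$ is injective. Every non-zero vector lies in such a subspace, hence $(E_1,\ldots,E_N)$ is injective. Its image is the required $C$.
\end{proof}

\begin{theorem}\label{split}
Let $R=F^{2N}$, where $N\geq 1$. Then $R\times R$ has a $\theta$-free subspace with excess $h+\lfloor N/(3h)\rfloor$.
\end{theorem}
\begin{proof}
Write $R=R_0^N$, and identify $R\times R$ with $(R_0\times R_0)^N$. Take $K$, $B_0$, $B_1$ from Proposition \ref{block}. Identify $K$ with $\F_q^d$ and take $C\leq K^N$ from Proposition \ref{disperser}. Put
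\[
B:=(C\times\{0\})\oplus B_1^N\leq B_0^N.
\]
By Proposition \ref{block}(1), the excess of $B$ is $\dim_q C$, and $B\cap(R\times\{0\})=C\times\{0\}$.

Suppose that $y_1,\ldots,y_d\in R$ are independent and that $(y_j,\theta({\bf y})y_j)\in B$ for all $j$. Since $B_0$ is $\theta$-free, the projections of $y_1,\ldots,y_d$ to each of the $N$ factors $R_0$ are dependent. Hence $\theta({\bf y})=0$. Then $(y_j,0)\in B$, that is, $y_j\in C$. So the $y_j$ span a $d$-dimensional subspace of $C$ which projects bijectively onto no factor. This contradicts the choice of $C$.
\end{proof}

\section{From small fields to $\F_{q^n}$}
\label{Sec:4}

\subsection{Multiplication-friendly embeddings}

We use the following form of the reverse multiplication-friendly embeddings of \cite{BMN,CCXY,EHLXY}.

\begin{definition}
Let $D\geq 1$. An \emph{embedding of degree $D$} of $R$ in $\F_{q^n}$ is a pair of $\F_q$-linear maps $\iota\colon R\to\F_{q^n}$ and $\pi\colon\F_{q^n}\to R$ such that
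\[
\pi\big(\iota(a_1)\cdots\iota(a_D)\big)=a_1\cdots a_D\qquad\mbox{for all } a_1,\ldots,a_D\in R.
\]
\end{definition}

Taking $a_2=\cdots=a_D=1$ shows that $\iota$ is injective and $\pi$ is surjective.

\begin{proposition}\label{transfer}
Suppose that $R$ has an embedding of degree $q^d$ in $\F_{q^n}$. If $R\times R$ has a $\theta$-free subspace with excess $\gamma$, then so does $\F_{q^n}\times\F_{q^n}$.
\end{proposition}
\begin{proof}
Let $B\leq R\times R$ be the given subspace, and put
\[
B^*:=\{(\iota(y),z):\ y\in R,\ z\in\F_{q^n},\ (y,\pi(z))\in B\}.
\]
Then $\dim_q B^*=\dim_q B+\dim_q\ker\pi=n+\gamma$.

Suppose that $B^*$ is not $\theta$-free. The offending independent elements of $\F_{q^n}$ have the form $\iota(y_1),\ldots,\iota(y_d)$, with $y_1,\ldots,y_d\in R$ independent. Put $z_j=\theta(\iota(y_1),\ldots,\iota(y_d))\,\iota(y_j)$, so that $(\iota(y_j),z_j)\in B^*$. By the linearity of $\iota$,
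\[
z_j=\iota(y_j)\prod_{(c_1,\ldots,c_d)\neq{\bf 0}}\iota(c_1y_1+\cdots+c_dy_d).
\]
This product has exactly $q^d$ factors, hence $\pi(z_j)=\theta({\bf y})y_j$. As $\iota$ is injective, we get $(y_j,\theta({\bf y})y_j)\in B$ for all $j$, a contradiction.
\end{proof}

\subsection{Embeddings from function fields}

From now on put
\[
e:=2\lceil d/2\rceil,\qquad s:=q^{e/2}.
\]
Then $d\leq e\leq 2h$ and $\F_{q^e}=\F_{s^2}$. We refer to \cite{St} for the theory of function fields. We need the following tower of Garcia and Stichtenoth \cite[Section 3]{GS}.

\begin{result}\label{tower}
For $i\geq 0$ let $T_i=\F_{s^2}(x_0,\ldots,x_i)$, where $x_0$ is transcendental and
\[
x_j^s+x_j=\frac{x_{j-1}^s}{x_{j-1}^{s-1}+1}\qquad(j\geq 1).
\]
Then $[T_i:T_0]=s^i$, the full constant field of $T_i$ is $\F_{s^2}$, and the genus of $T_i$ is less than $s^{i+1}$. The pole of $x_0$ is totally ramified in $T_i/T_0$. For each $\alpha\in\F_{s^2}$ with $\alpha^s+\alpha\neq 0$, the zero of $x_0-\alpha$ splits completely in $T_i/T_0$.
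\end{result}

We descend the field of constants to $\F_q$, as is customary in the study of multiplication algorithms, cf.\ \cite{BR}.

\begin{proposition}\label{descent}
For each $i\geq 0$ there is a function field $E$ with full constant field $\F_q$ which has a place of degree one and at least $s^{i+2}/(3e)$ places of degree $e$. Its genus is less than $s^{i+1}$, and it is $0$ when $i=0$.
\end{proposition}
\begin{proof}
Let $E=\F_q(x_0,\ldots,x_i)\subseteq T_i$. Then $[E:\F_q(x_0)]\leq s^i$, and $[T_i:E]\leq e$ because $T_i=E\,\F_{q^e}$. Since $[T_i:\F_q(x_0)]=es^i$, equality holds in both. The constants of $E$ lie in $\F_{q^e}$, so $[T_i:E]=e$ shows that the full constant field of $E$ is $\F_q$. Thus $T_i/E$ is a constant field extension. It is unramified and it preserves the genus. In particular the pole of $x_0$ is totally ramified in $E/\F_q(x_0)$, which gives a place of degree one.

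Let $\Omega$ be the set of all $\alpha\in\F_{s^2}$ with $\F_q(\alpha)=\F_{s^2}$ and $\alpha^s+\alpha\neq 0$. The equation $\alpha^s+\alpha=0$ has $s$ solutions. Fewer than $2s$ elements lie in proper subfields containing $\F_q$, because $\sum_{j=1}^{e/2}q^j<2s$. So $|\Omega|>s^2-3s\geq s^2/3$ when $s\geq 5$. For $s=2,3,4$ all these subfields lie in $\F_s$, and $|\Omega|=2,4,12$ respectively. In every case $|\Omega|\geq s^2/3$.

There are $|\Omega|s^i$ places of $T_i$ at which $x_0$ takes a value $\alpha\in\Omega$, and they have residue field $\F_{s^2}$. The restriction of such a place to $E$ has a residue field containing $\alpha$, so it has degree $e$. At most $e$ places of $T_i$ have the same restriction, and the assertion follows.
\end{proof}

The construction in the next proof is the standard one for these embeddings, cf.\ \cite{CCXY,EHLXY}.

\begin{proposition}\label{embedding}
Let $N=\lfloor n/(14\,e\,q^d)\rfloor$ and assume $N\geq 1$. Then $\F_{q^e}^{2N}$ has an embedding of degree $q^d$ in $\F_{q^n}$.
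\end{proposition}
\begin{proof}
Put $\kappa=n/q^d$, so that $2Ne\leq\kappa/7$. Let $i$ be the least non-negative integer with $s^{i+2}>3\kappa/7$, and let $E$ be the function field of Proposition \ref{descent}. Its genus $g$ satisfies $g\leq 3\kappa/7$: either $i=0$ and $g=0$, or $g<s^{i+1}\leq 3\kappa/7$.

The field $E$ has a place $P_\infty$ of degree one. It has more than $\kappa/(7e)\geq 2N$ places of degree $e$, and we choose $2N$ of them, say $P_1,\ldots,P_{2N}$. By \cite[Corollary 5.2.10]{St}, it has a place $Q$ of degree $n$ provided that
\[
2g+1\leq q^{(n-1)/2}(q^{1/2}-1).
\]
This holds, since $2g+1\leq n$ and $n\geq 14eq^d\geq 112$. Identify the residue field of $Q$ with $\F_{q^n}$, and the product of the residue fields of the $P_j$ with $R=\F_{q^e}^{2N}$. For a function $f$ without poles outside $P_\infty$, put
\[
\mathrm{ev}(f)=(f(P_1),\ldots,f(P_{2N}))\in R.
\]

Let $\nu=2g-1+2Ne$. Then $0<\nu<\kappa$. By the Riemann--Roch theorem, $\cL(\nu P_\infty)$ has dimension $g+2Ne$, and its subspace $\cL(\nu P_\infty-\sum_jP_j)$ has dimension $g$. So $\mathrm{ev}$ maps $\cL(\nu P_\infty)$ onto $R$. Choose a linear map $a\mapsto f_a$ from $R$ to $\cL(\nu P_\infty)$ with $\mathrm{ev}(f_a)=a$, and define $\iota(a)=f_a(Q)$.

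Since $q^d\nu<n=\deg Q$, evaluation at $Q$ is injective on $\cL(q^d\nu P_\infty)$. Hence there is an $\F_q$-linear map $\pi\colon\F_{q^n}\to R$ such that $\pi(f(Q))=\mathrm{ev}(f)$ for all $f\in\cL(q^d\nu P_\infty)$. This space contains every product $f=f_{a_1}\cdots f_{a_D}$ with $D=q^d$ factors. Therefore
\[
\pi\big(\iota(a_1)\cdots\iota(a_D)\big)=\pi(f(Q))=\mathrm{ev}(f)=a_1\cdots a_D.\qedhere
\]
\end{proof}

\section{Large $h$-scattered subspaces of $V(r,q^n)$}
\label{Sec:5}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $q$ be a prime power, and let $h\geq 1$, $n\geq h+1$ and $r\geq 2h+1$ be integers with $r\equiv h\pmod{h+1}$. Then $V(r,q^n)$ contains an $h$-scattered subspace, with property $(I_h)$, of dimension at least
\begin{equation}\label{t0}
t_0:=\frac{(r-h)n}{h+1}+h+\left\lfloor\frac{n}{84\,h^2q^{h+1}}\right\rfloor.
\end{equation}
\end{theorem}
\begin{proof}
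Put $N=\lfloor n/(14eq^d)\rfloor$ and $\gamma=h+\lfloor N/(3h)\rfloor$. There is a $\theta$-free subspace $B$ of $\F_{q^n}\times\F_{q^n}$ with excess $\gamma$. For $N=0$ this is Example \ref{trivial}. For $N\geq 1$ it follows from Theorem \ref{split} and Propositions \ref{embedding} and \ref{transfer}. Since $e\leq 2h$,
\[
\gamma=h+\left\lfloor\frac{n}{42\,h\,e\,q^d}\right\rfloor\geq h+\left\lfloor\frac{n}{84\,h^2q^{h+1}}\right\rfloor.
\]

By Theorem \ref{reduction}, $U_B\leq\F_{q^n}^{2h+1}$ has dimension $n+\gamma$ and property $(I_h)$. Take the direct sum of $U_B$ with $(r-2h-1)/(h+1)$ copies of Example \ref{Gabidulin}. This is a subspace of $\F_{q^n}^r$ of dimension $(r-h)n/(h+1)+\gamma$. By Proposition \ref{basic} it has property $(I_h)$, and it lies in an $h$-scattered subspace with the same property.
\end{proof}

\begin{corollary}\label{scattered}
For every prime power $q$, every odd $r\geq 3$ and every $n\geq 2$, the maximum scattered subspaces of $V(r,q^n)$ have dimension greater than
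\[
\frac{(r-1)n}{2}+\frac{n}{84\,q^2}.
\]
\end{corollary}
\begin{proof}
Put $h=1$ in Theorem \ref{main}.
\end{proof}

\subsection*{Rank metric codes and maximum evasive subspaces}

The rank of a vector of $\F_{q^n}^t$ is the dimension of the $\F_q$-span of its entries. The next result shows that the bound \eqref{GV} is not asymptotically tight for any $q$, $h$ and $r\geq h+1$.

\begin{corollary}\label{codes}
Let $h\geq 1$ and $r,n\geq h+1$. For some
\[
t>\frac{(r-h)n}{h+1}+\frac{n}{84\,h^2q^{h+1}}
\]
there is an $\F_{q^n}$-linear code in $\F_{q^n}^t$ of dimension $t-r$ in which every non-zero word has rank at least $h+2$.
\end{corollary}
\begin{proof}
There is a subspace $U$ with property $(I_h)$ which spans $\F_{q^n}^r$ and whose dimension $t$ satisfies the inequality. For $r\equiv h\pmod{h+1}$ this is Theorem \ref{main}. Otherwise apply Proposition \ref{basic} to $\lfloor r/(h+1)\rfloor\geq(r-h+1)/(h+1)$ copies of Example \ref{Gabidulin}.

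Let $M$ be an $r\times t$ matrix whose columns form an $\F_q$-basis of $U$. Its kernel has dimension $t-r$. A kernel vector of rank $m$, with $1\leq m\leq h+1$, can be written as $\sum_{j=1}^m\lambda_j{\bf c}_j$, with $\F_q$-independent $\lambda_j$ and non-zero ${\bf c}_j\in\F_q^t$. Then the non-zero vectors ${\bf u}_j=M{\bf c}_j$ of $U$ satisfy \eqref{relation}, which is impossible.
\end{proof}

By duality, the lower bound of Theorem \ref{main} gives exact values for other evasive subspaces. The argument is that of \cite[Proposition 3.1 and Corollary 3.2]{BCMT}.

\begin{corollary}\label{evasive}
Let $q$, $h$, $n$, $r$ and $t_0$ be as in Theorem \ref{main}. If
\[
(r-h)n+h-t_0\leq k<(r-h)n,
\]
then the maximum $(r-h,k)_q$-evasive subspaces of $V(r,q^n)$ have dimension $hn+k-h$.
\end{corollary}
\begin{proof}
Let $\perp$ be the orthogonal complement for the form $({\bf u},{\bf v})\mapsto\mathrm{Tr}_{q^n/q}({\bf u}\cdot{\bf v})$ on $\F_{q^n}^r$. It interchanges the $\F_{q^n}$-subspaces of dimensions $h$ and $r-h$. For an $\F_q$-subspace $U$ and an $h$-dimensional $\F_{q^n}$-subspace $H$, the Grassmann formula gives
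\begin{equation}\label{weights}
\dim_q(U^\perp\cap H^\perp)=\dim_q(U\cap H)+(r-h)n-\dim_q U.
\end{equation}
Put $t=(r-h)n+h-k$, so that $h<t\leq t_0$.

By Theorem \ref{main} there is a $t$-dimensional $U$ with property $(I_h)$. By \eqref{weights}, $U^\perp$ meets the $(r-h)$-dimensional $\F_{q^n}$-subspaces in dimension at most $k$. Its dimension is $rn-t=hn+k-h>k$, so it lies in none of them. Hence it is $(r-h,k)_q$-evasive.

If a larger $(r-h,k)_q$-evasive subspace existed, it would contain $U_1^\perp$ for some $U_1$ of dimension $t-1\geq h$. By \eqref{weights} we would have $\dim_q(U_1\cap H)\leq h-1$ for every $H$. This is absurd, since any $h$ vectors of $U_1$ lie in some $H$.
\end{proof}

For $h=1$ and odd $r\geq 3$, this shows that the bound $n+k-1$ of \cite[Theorem 4.2]{BCMT} for $(r-1,k)_q$-evasive subspaces is attained whenever
\[
\frac{(r-1)n}{2}-\left\lfloor\frac{n}{84\,q^2}\right\rfloor\leq k<(r-1)n.
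\]

\begin{remark}
The constant $84$ has not been optimized. The factor $q^{h+1}$ in \eqref{t0} is the degree of the polynomial $\theta({\bf y})y_j$, and because of it Theorem \ref{main} gives something new only when $n$ is large compared with $q^{h+1}$. We do not know whether the gain $n/(84q^2)$ in Corollary \ref{scattered} can be replaced by $cn$ with a constant $c>0$ independent of $q$, even for $r=3$.
\end{remark}

\end{document}
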